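\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks, linkcolor=blue, citecolor=magenta]{hyperref}
\usepackage[margin=1.1in]{geometry}

\def\supp{\operatorname{supp}}
\def\Tr{\operatorname{Tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Sd}{\mathbb{S}^{d-1}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Finite supports of three-point energy minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study probability measures on $\Sd$ that minimize the three-point $1$-frame energy. Bilyk, Ferizovi\'c, Glazyrin, Matzke, Park, and Vlasiuk proved that their supports have Hausdorff dimension at most $d-2$. We give a short elementary proof of a stronger statement: every minimizer is supported on at most $4^{d-1}$ pairs of antipodal points. The proof consists of one integral identity and an induction on dimension. The same identity yields two further results of these authors, the description of isotropic measures without obtuse angles and the classification of minimizers on the circle. We also derive their three-point packing bound, with its equality case, by expanding two squares.
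\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The frame potential $\ip{x}{y}^2$ of Benedetto and Fickus \cite{BF} and the $p$-frame potentials $|\ip{x}{y}|^p$ of Ehler and Okoudjou \cite{EO} measure how far a distribution of unit vectors is from being orthogonal. Their three-point counterparts were investigated by Bilyk, Ferizovi\'c, Glazyrin, Matzke, Park, and Vlasiuk \cite{BFGMPV}. For a probability measure $\mu$ on the unit sphere $\Sd\subset\mathbb R^d$ and $p>0$, the \textit{three-point $p$-frame energy} is
\[
I_p(\mu)=\iiint |T(x,y,z)|^p\,d\mu(x)\,d\mu(y)\,d\mu(z),
\qquad\text{where}\quad T(x,y,z)=\ip{x}{y}\ip{y}{z}\ip{z}{x}.
\]
For $p<1$ the minimizer is unique up to symmetries. At $p=1$ there are many minimizers, and no classification in general dimension is known.

\subsection{Supports of minimizers}
The main structural theorem of \cite{BFGMPV}, Theorem 6.2 there, states that for $d\ge2$ the support of any minimizer of $I_1$ has Hausdorff dimension at most $d-2$. (We use the numbering of the arXiv version.) Its proof begins by showing that an isotropic measure without obtuse angles sits on an orthonormal basis. This step uses Dekster's spherical Jung theorem \cite{Dek}, a lifting of isotropic measures to the next dimension, and a linear programming bound. The support is then placed locally on the boundary of a convex set, whose Hausdorff measure is estimated in an appendix. We know of no other proof.

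The argument below needs none of these tools, and it shows that \textit{the support is finite} (Theorem \ref{thm:finite}). The idea is that a set of support points at pairwise acute angles can always be split between two hyperplanes, neither of which contains the whole set. By induction, such a set has at most $2^{d-1}$ points. Since the points in an open orthant are at pairwise acute angles, the whole support has at most $2^d\cdot 2^{d-1}$ points.

For two-point $p$-frame energies, discreteness of minimizers when $p$ is not an even integer was conjectured in \cite{BGMPV}. Park \cite{Par} has recently obtained uniform bounds on the size of the support for rational $p$ with denominator at least $d$, by algebraic methods which are not used here. The three-point version of the conjecture is posed in \cite{BFGMPV} for non-integer $p$. Our result gives discreteness at the integer exponent $p=1$.

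\subsection{Nearly orthogonal sets}
A family of unit vectors is \textit{nearly orthogonal} if every three of its members include an orthogonal pair. Answering a question of Erd\H{o}s, Rosenfeld \cite{Ros} proved that such a family in $\mathbb R^d$ has at most $2d$ members. Shorter proofs are due to Pudl\'ak \cite{Pud} and Deaett \cite{Dea}; see \cite{BBMO} for recent developments. The other principal result of \cite{BFGMPV}, Theorem 3.1 there, extends the bound to families in which $T\le0$ on distinct triples. It is proved by means of the semidefinite programming kernels of Bachoc and Vallentin \cite{BV}. We observe that the usual proof of Bessel's inequality can take the place of these kernels.

\subsection{Outline of the paper}
Section \ref{sec:not} fixes the notation. Section \ref{sec:packing} proves the packing bound and is independent of the rest. Section \ref{sec:energy} recalls, with proofs, the conditions for minimality when $p\le1$. The integral identity is established in Section \ref{sec:obtuse} and applied there to measures without obtuse angles. In Section \ref{sec:supp} we prove finiteness of the support and recover the classification on the circle. The complete proof of the main theorem consists of Lemmas \ref{lem:min}, \ref{lem:key}, \ref{lem:split} and the two paragraphs after the statement of Theorem \ref{thm:finite}. No result from the literature is assumed.

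\section{Notation and preliminaries}\label{sec:not}

Throughout, $\mu$ is a Borel probability measure on $\Sd$ and $S=\supp(\mu)$. All integrals are taken over $S$. Every neighborhood of a point of $S^k$ has positive product measure, so a continuous non-negative function on $S^k$ with zero integral vanishes identically. We use $T(a,b,c)$ for arbitrary vectors $a,b,c\in\mathbb R^d$, and we write $y^\perp$ for the linear hyperplane orthogonal to $y$.

\subsection{Central symmetry}
The function $T$ is even in each argument. Hence $I_p(\mu)$ does not change if $\mu$ is replaced by its \textit{symmetrization}, the average of $\mu$ and its image under $x\mapsto-x$. The support of the symmetrization is $S\cup(-S)$. Two measures agree \textit{up to central symmetry} if their symmetrizations coincide.

\subsection{Isotropic measures}
The measure $\mu$ is \textit{isotropic} if the matrix $\int xx^{\mathsf T}d\mu(x)$ equals $\frac1d\mathrm{Id}$, that is, if
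\begin{equation}\label{eq:iso}
\int \ip{a}{y}\ip{y}{b}\,d\mu(y)=\frac{\ip{a}{b}}{d}\qquad\text{for all } a,b\in\mathbb R^d.
\end{equation}

\begin{remark}\label{rem:basis}
Suppose that $\mu$ is isotropic and that any two points of $S$ are parallel or orthogonal. Then \eqref{eq:iso} with $a=b=x\in S$ gives $\mu(\{x,-x\})=\frac1d$. Thus, up to central symmetry, $\mu$ is the uniform distribution over an orthonormal basis.
\end{remark}

\section{Three-point packing bound and Bessel's inequality}\label{sec:packing}

We follow the scheme of the short proofs of Rosenfeld's theorem \cite{Pud, Dea}: an upper bound on the sum of squared inner products is compared with the lower bound of Welch \cite{W}. The only additional point is that the upper bound does not require orthogonality, just the correct sign of the cross terms.

\begin{theorem}[{\cite[Theorem 3.1 and Corollary 3.2]{BFGMPV}}]\label{thm:packing}
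Let $x_1,\dots,x_N\in\Sd$ satisfy $T(x_i,x_j,x_k)\le0$ whenever $i,j,k$ are distinct. Then $N\le2d$. If $N=2d$, the family is nearly orthogonal and is a tight frame, i.e. $\sum_i x_ix_i^{\mathsf T}=2\,\mathrm{Id}$.
\end{theorem}

\begin{proof}
Put $s_i=\sum_{j\ne i}\ip{x_i}{x_j}^2$. For each $i$,
\begin{equation}\label{eq:bessel}
0\le\Big\|x_i-\sum_{j\ne i}\ip{x_i}{x_j}x_j\Big\|^2
=1-s_i+\sum_{\substack{j,k\ne i\\ j\ne k}}T(x_i,x_j,x_k)\le 1-s_i .
\end{equation}
Therefore, in the Frobenius norm,
\begin{equation}\label{eq:welch}
0\le\Big\|\sum_i x_ix_i^{\mathsf T}-\frac Nd\,\mathrm{Id}\Big\|^2
=\sum_i(1+s_i)-\frac{N^2}{d}\le 2N-\frac{N^2}{d},
\end{equation}
and $N\le 2d$. If $N=2d$, equality holds throughout \eqref{eq:welch}, so the family is a tight frame and every $s_i$ equals $1$. Then all the triple products in \eqref{eq:bessel} vanish, which is near orthogonality.
\end{proof}

\section{\texorpdfstring{Minimal three-point energy for $p\le 1$}{Minimal three-point energy for p at most 1}}\label{sec:energy}

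The two statements of this section and their short proofs come from \cite[Section 4]{BFGMPV}. We include them to keep the paper self-contained and claim no improvement.

\begin{lemma}\label{lem:min}
The minimum of $I_1$ is $1/d^2$. A measure $\mu$ attains it if and only if $\mu$ is isotropic and
\begin{equation}\label{eq:pos}
T(x,y,z)\ge0\qquad\text{for all } x,y,z\in S.
\end{equation}
\end{lemma}

\begin{proof}
The matrix $A=\int xx^{\mathsf T}d\mu(x)$ has non-negative eigenvalues $\lambda_1,\dots,\lambda_d$ with sum $1$. Since $T(x,y,z)=\Tr(xx^{\mathsf T}yy^{\mathsf T}zz^{\mathsf T})$, we have
\[
I_1(\mu)\ge\iiint T\,d\mu\,d\mu\,d\mu=\Tr (A^3)=\sum_i\lambda_i^3\ge\frac1{d^2}.
\]
The first inequality is an equality exactly when \eqref{eq:pos} holds. By strict convexity, the second is an equality exactly when all $\lambda_i=\frac1d$. The uniform distribution over an orthonormal basis meets both conditions.
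\end{proof}

\begin{theorem}[{\cite[Theorem 4.4]{BFGMPV}}]\label{thm:small-p}
Let $0<p<1$. The minimum of $I_p$ is $1/d^2$, and up to central symmetry the minimizers are the uniform distributions over orthonormal bases.
\end{theorem}

\begin{proof}
These distributions have energy $1/d^2$, and $I_p(\mu)\ge I_1(\mu)\ge 1/d^2$ for every $\mu$. Equality forces $\mu$ to be isotropic and $|T|$ to take only the values $0$ and $1$ on $S^3$. As $T(x,x,y)=\ip{x}{y}^2$, Remark \ref{rem:basis} applies.
\end{proof}

\section{Obtuse angles in the support of an isotropic measure}\label{sec:obtuse}

The following theorem is the chief ingredient of the dimension bound in \cite{BFGMPV}.

\begin{theorem}[{\cite[Theorem 5.1]{BFGMPV}}]\label{thm:obtuse}
Let $\mu$ be isotropic, with $\ip{x}{y}\ge0$ for all $x,y\in S$. Then $\mu$ is the uniform distribution over an orthonormal basis.
\end{theorem}

We deduce it from a local statement, which will also be the key to the next section.

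\begin{lemma}\label{lem:key}
Let $\mu$ be isotropic. Suppose that $x,x'\in S$ satisfy $0<\ip{x}{x'}<1$ and $\ip{x}{y}\ip{x'}{y}\ge0$ for all $y\in S$. Put $m=x+x'$. Then $T(m,y,z)<0$ for some $y,z\in S$.
\end{lemma}

\begin{proof}
For $y\in S$, let $h(y)=\ip{x}{y}/\ip{m}{y}$ if $\ip{m}{y}\ne0$, and let $h(y)=0$ otherwise. The numbers $\ip{x}{y}$ and $\ip{x'}{y}$ never have opposite signs, so
\[
0\le h(y)\le1\qquad\text{and}\qquad h(y)\ip{m}{y}=\ip{x}{y}\qquad\text{for all } y\in S.
\]
Integrating first in $z$ and then in $y$, each time by \eqref{eq:iso}, we obtain
\begin{align*}
\iint T(m,y,z)\,h(y)^2\,d\mu(z)\,d\mu(y)&=\frac1d\int h(y)^2\ip{m}{y}^2\,d\mu(y)=\frac1d\int\ip{x}{y}^2\,d\mu(y)=\frac1{d^2},\\
\iint T(m,y,z)\,h(y)h(z)\,d\mu(z)\,d\mu(y)&=\iint\ip{x}{y}\ip{y}{z}\ip{z}{x}\,d\mu(z)\,d\mu(y)=\frac1{d^2}.
\end{align*}
Since $T(m,y,z)$ is symmetric in $y$ and $z$, it follows that
\begin{equation}\label{eq:key}
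\iint T(m,y,z)\,\big(h(y)-h(z)\big)^2\,d\mu(z)\,d\mu(y)=0.
\end{equation}
Let $c=\ip{x}{x'}$. We have $\ip{m}{x}=\ip{m}{x'}=1+c\neq0$, so the integrand is continuous at $(y,z)=(x,x')$, and its value there is $c(1-c)^2>0$. It is therefore positive on a set of positive measure. By \eqref{eq:key}, it must be negative somewhere on $S\times S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:obtuse}]
If two distinct points $x,x'\in S$ were not orthogonal, Lemma \ref{lem:key} would give $y,z\in S$ with $T(x+x',y,z)<0$. But all three factors of this product are non-negative. Hence the points of $S$ are pairwise orthogonal, and Remark \ref{rem:basis} finishes the proof.
\end{proof}

\begin{remark}
The computation behind \eqref{eq:key} is the classical ground state representation, familiar from proofs that the Perron eigenvalue is simple; see, e.g., \cite[Proposition 3.2]{HK}. Here $\ip{x}{\cdot}$ and $\ip{m}{\cdot}$ are two eigenfunctions of the kernel $\ip{y}{z}$ with the same eigenvalue, and $h$ is their ratio. We use the identity in reverse, to force the kernel $T(m,y,z)$ to change sign.
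\end{remark}

\section{\texorpdfstring{Support of a minimizer of $I_1$ is finite}{Support of a minimizer is finite}}\label{sec:supp}

Call a set $Q\subset\Sd$ \textit{acute} if $\ip{q}{q'}>0$ for all $q,q'\in Q$. The first observation in the next proof, inequality \eqref{eq:side}, already appears for small caps in the proof of \cite[Theorem 6.2]{BFGMPV}.

\begin{lemma}\label{lem:split}
Let $\mu$ minimize $I_1$, and let $Q\subset S$ be an acute set with at least two points. Then there are $y,z\in S$ such that $Q\subset y^\perp\cup z^\perp$, while neither $y^\perp$ nor $z^\perp$ contains $Q$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:min}, $\mu$ is isotropic and satisfies \eqref{eq:pos}. As $Q$ is acute, \eqref{eq:pos} gives
\begin{equation}\label{eq:side}
\ip{q}{y}\ip{q'}{y}\ge0\qquad\text{for all } q,q'\in Q,\ y\in S.
\end{equation}
So Lemma \ref{lem:key} applies to any two distinct points $x,x'\in Q$. It yields $y,z\in S$ with $T(m,y,z)<0$, where $m=x+x'$. In particular, $m$ lies in neither $y^\perp$ nor $z^\perp$, so neither hyperplane contains $Q$.

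Suppose that some $q\in Q$ lies outside both hyperplanes. By \eqref{eq:side}, $\ip{q}{y}$ has the sign of $\ip{m}{y}$, and $\ip{q}{z}$ has the sign of $\ip{m}{z}$. Then $T(q,y,z)<0$, contrary to \eqref{eq:pos}.
\end{proof}

\begin{theorem}\label{thm:finite}
The support of any minimizer of $I_1$ on $\Sd$ is contained in at most $4^{d-1}$ pairs of antipodal points. In particular, its Hausdorff dimension is $0$, which is at most $d-2$ for every $d\ge2$.
\end{theorem}

\begin{proof}
After symmetrization we may assume that $S=-S$. We claim that an acute set $Q\subset S$ spanning a subspace of dimension at most $k$ has at most $2^{k-1}$ points. This is clear for $k=1$. If $k>1$ and $Q$ has at least two points, Lemma \ref{lem:split} writes $Q$ as the union of the acute sets $Q\cap y^\perp$ and $Q\cap z^\perp$. Each of them spans a proper subspace of the span of $Q$, so the claim follows by induction.

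Now take any finite set $F\subset S$ and choose orthonormal coordinates in which no point of $F$ has a zero coordinate. The points of $F$ in any one of the $2^d$ open orthants form an acute set, whence $|F|\le2^d\cdot2^{d-1}$. Thus $|S|\le 2\cdot4^{d-1}$, and $S$ consists of at most $4^{d-1}$ antipodal pairs.
\end{proof}

For $d=2$ the bound is four pairs, and the classification on the circle follows quickly.

\begin{theorem}[{\cite[Theorem 4.5]{BFGMPV}}]\label{thm:circle}
Up to central symmetry, the minimizers of $I_1$ on $\mathbb S^1$ are exactly the convex combinations of the uniform distributions over two orthonormal bases, which may coincide.
\end{theorem}

\begin{proof}
Such a combination is isotropic. Among any three points of its support, two are parallel or orthogonal, so their triple product is a square or zero. By Lemma \ref{lem:min}, the combination is a minimizer.

Conversely, let $\mu$ be a minimizer with $S=-S$. By Remark \ref{rem:basis}, we may assume that $0<\ip{x}{x'}<1$ for some $x,x'\in S$. Lemma \ref{lem:split} for $Q=\{x,x'\}$ provides $y,y'\in S$ with $y\perp x$ and $y'\perp x'$. The four pairs $\pm x,\pm y,\pm x',\pm y'$ are distinct, so they exhaust $S$ by Theorem \ref{thm:finite}. Let $\alpha,\beta,\alpha',\beta'$ be their masses. Since $xx^{\mathsf T}+yy^{\mathsf T}=x'x'^{\mathsf T}+y'y'^{\mathsf T}=\mathrm{Id}$, isotropy implies that
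\[
(\alpha-\beta)\,xx^{\mathsf T}+(\alpha'-\beta')\,x'x'^{\mathsf T}
\]
is a multiple of the identity. Applying this matrix to $x$ gives $\alpha'=\beta'$, and applying it to $x'$ gives $\alpha=\beta$.
\end{proof}

\begin{remark}
Theorem \ref{thm:circle} shows that the bound in Theorem \ref{thm:finite} is attained for $d=2$. It also shows that the atoms of a minimizer can be arbitrarily light and arbitrarily close to each other. In higher dimensions, the image of a product of two minimizers under $(x,y)\mapsto x\otimes y$ is again a minimizer, because isotropy and \eqref{eq:pos} are preserved. Hence, when $d$ is a power of $2$, some minimizers charge $d^2$ antipodal pairs. We do not know whether the largest possible number of pairs grows polynomially in $d$.
\end{remark}

\end{document}
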